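\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Counting small eigenvalues on forms]
{On the number of small eigenvalues of the Hodge-Laplacian on geometrically finite orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the eigenvalues of the Hodge-Laplacian on a geometrically finite orbifold all the way up to the sharp lower bound for its essential spectrum. Their number is finite and at most linear in the size of the thick part of the convex core.
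\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lower bound $\lambda$ for the essential spectrum of an operator leaves open what happens at $\lambda$. Eigenvalues may accumulate there from below, and $\lambda$ itself may have infinite multiplicity. For the Hodge-Laplacian on geometrically finite orbifolds, Ballmann and Polymerakis \cite{BP1} found a sharp lower bound in terms of the curvature pinching. We show that neither phenomenon occurs at their bound, and we estimate the number of all eigenvalues up to it.

Let $X$ be a complete, simply connected Riemannian manifold of dimension $m$ with sectional curvature in $[-b^2,-a^2]$, where $0<a\le b$. Let $\Gamma$ be a non-elementary discrete group of isometries of $X$, and let $C$ be the convex core of the orbifold $O=\Gamma\backslash X$. Denote by $C_0$ the thick part of $C$ and by $C_1\supseteq C_0$ the complement of the cusps in $C$; see Section \ref{seccore}. If $O$ is \emph{geometrically finite}, then both sets are compact, and the finite subgroups of $\Gamma$ have a maximal order $n_\Gamma$ \cite[Section 5]{Bo}. We measure the size of $O$ by the least number $\nu(O)$ of unit balls needed to cover $C_0$. With $U_R$ denoting open $R$-neighborhoods,
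\begin{equation}\label{nuvol}
 \nu(O)\le c(m,b)\,n_\Gamma\vol U_1(C).
\end{equation}
For manifolds, $n_\Gamma=1$.

Let $F\to O$ be a flat Riemannian vector bundle. For an interval $I$, let $N_k(I)$ be the rank of the spectral projection, for $I$, of the Hodge-Laplacian $\Delta$ on $k$-forms on $O$ with values in $F$. Let $\lambda_k(X)$ be the bottom of the spectrum on $k$-forms on $X$.

\begin{theo}\label{thmA}
If $O$ is geometrically finite and $d_k=(m-k-1)a-kb>0$, then
\[
 N_k([0,d_k^2/4]),\ N_{m-k}([0,d_k^2/4])\le c(m,a,b)\,\rk F\,\nu(O).
\]
\end{theo}

In this notation, \cite[Theorem A]{BP1} says that $N_k([0,d_k^2/4-\ve])$ is finite for every $\ve>0$. Since that result is sharp, our interval cannot be enlarged. The linear dependence on $\nu(O)$ is optimal as well (Remark \ref{linear}).

The closest later result is \cite[Theorem B]{BP3}, which improves on Hamenst\"adt \cite{Ha}. For manifolds, it bounds $N_k([0,\lambda_k(X)-\ve])$ by $c(m,a,b,\ve)\rk F\vol U_1(C)$, with a constant that blows up as $\ve\to0$. Here $\lambda_k(X)\ge d_k^2/4$. Thus it reaches $d_k^2/4$ only if this inequality is strict, and then with a constant depending on the difference. For manifolds of finite volume, see Buser, Colbois, and Dodziuk \cite{BCD}, who obtained Theorem \ref{thmA} for functions, and the recent \cite{BP4}.

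For the hyperbolic spaces $H_\F^\ell$, $\F\in\{\R,\C,\mathbb H,\mathbb O\}$, normalized to have maximal curvature $-1$, we reach $\lambda_k(X)$ in every degree.

\begin{theo}\label{thmB}
If $O$ is a geometrically finite quotient of $X=H_\F^\ell$, then, for all $k$,
\[
 N_k([0,\lambda_k(X)))\le c(X)\,\rk F\,\nu(O).
\]
\end{theo}

That $\lambda_k(X)$ bounds the essential spectrum from below was suggested in \cite{BP1}, in view of \cite{CP}, and proved in \cite{BP2}, with equality if $\vol O=\infty$. In that case, Theorem \ref{thmB} counts all eigenvalues below the essential spectrum. The endpoint has to be excluded in general, because of the harmonic forms of degree $m/2$ \cite{MP}.

Finiteness of the number in Theorem \ref{thmB} was known for functions, by Lax and Phillips \cite{LP} for $\F=\R$ and by Li \cite{Li} in general. Convex cocompact quotients are treated by Bunke and Olbrich \cite{BO}, with a restriction if $\F=\mathbb O$. It is noted in \cite{BP3} that Li's arguments do not appear to yield an estimate. For $m\ge3$ and infinite volume, we know of no earlier bound for this number by the volume, even for functions on real hyperbolic manifolds.

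The estimates in \cite{BP1} come from vector fields which resemble gradients of Busemann functions up to $\ve$, outside of a compact set depending on $O$ and $\ve$ \cite[Theorem D]{BP1}. This statement has the following uniform version, with one field for all $\ve$ and without geometric finiteness.

\begin{theo}\label{thmC}
There are a locally Lipschitz vector field $V$ on $O$ and a constant $c=c(m,a,b)$ such that, with $\ve(x)=ce^{-2a\,d(x,C_1)}$, we have $1-\ve\le|V|\le1$ and
\[
 a(1-\la V,v\ra^2)-\ve\le\la\nabla_vV,v\ra\le b(1-\la V,v\ra^2)+\ve
\]
for all unit vectors $v$ at almost every point. If $X=H^\ell_\F$, then also $\|\nabla V-|R_X(\cdot,V)V|^{1/2}\|\le\ve$ almost everywhere.
\end{theo}

To count eigenvalues up to the threshold, we need an inequality without any loss at infinity. For a point $\xi$ in the ideal boundary $X_\iota$, let $V_\xi$ be the unit vector field pointing away from $\xi$, and consider the skew-symmetric operator
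\[
 P_\xi=\nabla_{V_\xi}+\tfrac12\dive V_\xi .
\]
Let $E$ be a parallel subbundle of $\Lambda^kX\otimes\C$, and recall that $\Delta$ preserves such bundles. For $\lambda\ge0$, set
\[
 Q(\sigma)=\|(d+d^*)\sigma\|^2-\lambda\|\sigma\|^2
\]
on $X$ as well as on $O$, where the norms are $L^2$-norms. We call $\lambda$ \emph{admissible for $E$} if there are $h\ge0$ and $\kappa>0$ such that
\begin{equation}\label{adm}
 \|P_\xi\sigma\|^2+\|(\dive V_\xi-h)\sigma\|^2\le\kappa\,Q(\sigma)
\end{equation}
for all $\xi\in X_\iota$ and $\sigma\in C^\infty_c(X,E)$. This condition does not involve $\Gamma$. We deduce Theorems \ref{thmA} and \ref{thmB} from criteria for admissibility and the following inequality.

\begin{theo}[Main result]\label{thmD}
Let $E$ be $\Gamma$-invariant and $\lambda$ be admissible for $E$. Then there are $c,R>0$, depending only on $m,a,b,\lambda,h,\kappa$, such that
\[
 Q(\sigma)\ge\frac1c\int_{U_{R+1}(C_0)}|\nabla\sigma|^2-c\int_{U_R(C_0)}|\sigma|^2
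\]
for all $\sigma\in C^\infty_c(O,E\otimes F)$. Here $O$ need not be geometrically finite.
\end{theo}

The localization by a partition of unity pulled back from $C$, the use of amenability, and the count by means of small balls follow \cite{BP2,BP3}. The idea of exploiting the remainder in the spectral gap inequality occurs, for functions, in \cite{LP,Li}. For functions, $Q$ controls the derivative pointwise through the ground state representation, which is not available for forms. Our main steps are the proof of \eqref{adm} and the recovery of such control from \eqref{adm} alone.

\subsection{Structure of the article}
Section \ref{seccore} contains geometric preparations. We establish \eqref{adm} under pinching assumptions in Section \ref{secpin} and discuss hyperbolic spaces in Section \ref{sechyp}. In Section \ref{secineq}, we derive inequalities of Hardy and Harnack type from \eqref{adm}. Theorems \ref{thmC} and \ref{thmD} are proved in Section \ref{secorb}, and Theorems \ref{thmA} and \ref{thmB} in Section \ref{seccount}. Appendix \ref{appreg} supplies a regularity lemma which requires no bounds on derivatives of the curvature.

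\section{Convex core and thin part}\label{seccore}

The letter $c$ denotes positive constants which may change from line to line. They depend only on $m,a,b$ and, where these occur, on $\lambda,h,\kappa$. By volume comparison, the cardinality of a $\delta$-separated set in a ball of radius $R$ in $X$ is bounded in terms of $m,b,\delta,R$. For $\delta\le1$, the bound depends only on $m$, $b$, and $R/\delta$. Lifting the points shows that the same holds in $O$.

Let $\xi\in X_\iota$ and $\beta$ be a Busemann function with $\nabla\beta=V_\xi$. By \cite{HI}, $V_\xi$ is $C^1$, and the symmetric endomorphism $\nabla V_\xi$ vanishes on $V_\xi$ and has eigenvalues in $[a,b]$ on $V_\xi^\perp$. We write $x\mapsto x_t$ for the flow of $-V_\xi$. Triangle comparison gives
\begin{equation}\label{contract}
 d(x_t,y_t)\le ce^{-at}\quad\text{if $\beta(x)=\beta(y)$, $d(x,y)\le2$, and $t\ge0$.}
\end{equation}
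For any $x\ne y$, it also shows that the angles $\theta_x=\angle_x(y,\xi)$ and $\theta_y=\angle_y(x,\xi)$ satisfy
\begin{equation}\label{angles}
 \tan(\theta_x/2)\tan(\theta_y/2)\le e^{-a\,d(x,y)},
\end{equation}
unless one of them vanishes.

Let $\Lambda_\Gamma$ be the limit set of $\Gamma$ and $\tilde C\subseteq X$ its closed convex hull, so that $C=\Gamma\backslash\tilde C$. Let $\pr\colon X\to\tilde C$ be the nearest point projection and $r=d(\cdot,\tilde C)$.

\begin{lem}\label{geom}
Let $x\in X$, $r=r(x)$, and $\xi,\xi'\in\Lambda_\Gamma$. Then
\begin{enumerate}
\item the pointwise Lipschitz constant of $\pr$ at $x$ is at most $1/\cosh(ar)$;
\item $d(x_r,\pr x)\le2/a$;
\item $|V_\xi(x)-V_{\xi'}(x)|\le4e^{-ar}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is the standard Jacobi field estimate; see \cite[Section 2]{BP1}. For the others, assume $r>0$ and let $y=\pr x$. The ray $[y,\xi)$ lies in $\tilde C$, hence $\theta_y\ge\pi/2$. By comparison, $y$ is within distance $\operatorname{arcosh}(\sqrt2)/a<1/a$ of some $x_t$, $t\ge0$. Then $|t-r|\le1/a$, which gives (2). By \eqref{angles}, $\theta_x\le2e^{-ar}$, and likewise for $\xi'$. This gives (3).
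\end{proof}

Fix a Margulis constant $\mu=\mu(m,b)\le1$. The group $\Gamma_\mu(x)$ generated by the $g\in\Gamma$ with $d(x,gx)<\mu$ is then virtually nilpotent for every $x\in X$. We recall from \cite[Sections 3 and 4]{Bo} that an infinite discrete group of isometries is virtually nilpotent if and only if it preserves a set of one or two ideal points. Its limit set then consists of one or two points and agrees with that of any infinite subgroup.

Let $T$ be the set of $x\in X$ for which $\Gamma_\mu(x)$ is infinite, and let $\Xi(x)$ be the limit set of $\Gamma_\mu(x)$. Since $\Gamma_\mu(y)\supseteq\Gamma_\mu(x)$ for $y$ near $x$, the set $T$ is open and $\Xi$ is constant on its components. We set
\[
 \tilde C_0=\tilde C\setminus T,\qquad \tilde C_1=\tilde C\setminus\{x\in T\mid |\Xi(x)|=1\},\qquad C_i=\Gamma\backslash\tilde C_i .
\]
The balls of radius $\mu/2$ about the points of a maximal $\mu$-separated subset of $C_0$ are disjoint. Each has at least $1/n_\Gamma$ times the volume of a Euclidean ball of that radius. This proves \eqref{nuvol}.

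Call a $\Gamma$-invariant open subset of $X$ \emph{amenable} if the stabilizer in $\Gamma$ of each of its components is virtually nilpotent. By the above, $T$ is amenable. Since $\tilde C$ is connected and $\Gamma$ is non-elementary, it follows that $C_0\ne\emptyset$. The sets $\Gamma B(z,\mu/2)$ are also amenable, because the component containing $z$ has stabilizer $\Gamma_\mu(z)$. If $W$ is amenable, then so is $\pr^{-1}(W)$, by continuity and equivariance of $\pr$. Finally, let
\[
 Y=\{x\in X\mid d(\pr x,\tilde C_0)\le3\}.
\]

\begin{lem}\label{partition}
There are amenable sets $W_0=T,W_1,W_2,\dots$ and a locally finite family of $\Gamma$-invariant Lipschitz functions $\chi_i$ on $X$ such that $\supp\chi_i\subseteq\pr^{-1}(W_i)$, $\chi_0=1$ outside of $Y$, and
\[
 \sum\chi_i^2=1,\qquad\sum|\nabla\chi_i|^2\le ce^{-2ar}1_Y .
\]
\end{lem}

\begin{proof}
Let $z_1,z_2,\dots\in\tilde C$ represent a maximal $\mu/6$-separated subset of $C\cap U_2(C_0)$, and let $W_i=\Gamma B(z_i,\mu/2)$. On $\tilde C$, set
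\[
 \psi_0=\min\{1,(d(\cdot,\tilde C_0)-1)_+\},\qquad \psi_i=(2-6\,d(\cdot,\Gamma z_i)/\mu)_+ .
\]
These functions are uniformly Lipschitz with $\supp\psi_i\subseteq W_i$ and $\sum\psi_i^2\ge1$. Locally, a bounded number of them are non-zero, and only $\psi_0$ is non-zero where $d(\cdot,\tilde C_0)>3$. By Lemma \ref{geom}(1), the functions $\chi_i=(\psi_i/(\sum_j\psi_j^2)^{1/2})\circ\pr$ are as asserted.
\end{proof}

\section{Busemann fields and Hodge-Laplacian}\label{secpin}

We write the inequality of Donnelly and Xavier \cite{DX}, in the sharp form of \cite{BB,BP1}, as an identity for Witten's deformation \cite{Wi} of $D=d+d^*$. The point is that the remainder controls $P_\xi$.

\begin{prop}\label{pinched}
If $d_k>0$, then $\lambda=d_k^2/4$ is admissible for the bundles of all forms of degree $k$ and of degree $m-k$, with $h=(m-k-1)a+kb$ and $\kappa=\kappa(m,a,b)$.
\end{prop}

\begin{proof}
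By the Hodge star of $X$, it suffices to consider degree $k$. Let $V=V_\xi=\nabla\beta$, $P=P_\xi$, and $s=d_k/2$. The endomorphisms $v_\pm=V^\flat\wedge{}\pm i_V$ are anticommuting pointwise isometries, and $v_+$ is symmetric with $v_+^2=1$. At a given point, let $(X_i)$ be an orthonormal eigenbasis of $\nabla V$, with eigenvalues $0=\alpha_1<\alpha_2\le\dots\le\alpha_m$. From $D=\sum(X_i^\flat\wedge{}-i_{X_i})\nabla_{X_i}$ and the Clifford relations, we get
\[
 Dv_-+v_-D=-2P,\qquad Dv_++v_+D=-B-2s,
\]
where $B$ multiplies the basic form $X_I^\flat$ by $\sum_{i\notin I}\alpha_i-\sum_{i\in I}\alpha_i-d_k$. On $k$-forms, the smallest eigenvalue of $B$ is
\[
 \sum_{1<i\le m-k}(\alpha_i-a)+\sum_{i>m-k}(b-\alpha_i).
\]
Both sums are non-negative, and their difference is $\dive V-h$. Hence, on $k$-forms,
\begin{equation}\label{Bbound}
 |\dive V-h|\le B\le mb .
\end{equation}
The operator $D_s=D+sv_+$ satisfies
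\begin{equation}\label{anti}
 D_sv_-+v_-D_s=-2P,\qquad D_sv_++v_+D_s=-B.
\end{equation}
For a compactly supported $k$-form $\sigma$, expanding $\|D_s\sigma\|^2$ gives
\begin{equation}\label{DX}
 Q(\sigma)=\|D_s\sigma\|^2+s\la B\sigma,\sigma\ra_{L^2}.
\end{equation}

Now $D_s=d_s+d_s^*$, where $d_s=e^{-s\beta}de^{s\beta}$ has square zero. Therefore $D_s$ maps compactly supported forms of different degrees to $L^2$-orthogonal forms. By approximation, this holds for forms of class $C^1$. Applied to $V^\flat\wedge\sigma$ and $i_V\sigma$, it yields $\|D_sv_-\sigma\|=\|D_sv_+\sigma\|$. Using both identities in \eqref{anti}, we obtain
\[
 2\|P\sigma\|\le\|D_sv_+\sigma\|+\|D_s\sigma\|\le2\|D_s\sigma\|+\|B\sigma\|.
\]
By \eqref{Bbound} and \eqref{DX}, we have $\|D_s\sigma\|^2\le Q(\sigma)$ and
\[
 \|(\dive V-h)\sigma\|^2\le\|B\sigma\|^2\le mb\,Q(\sigma)/s.
\]
This proves \eqref{adm}.
\end{proof}

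\section{The hyperbolic case}\label{sechyp}

Let $X=H^\ell_\F=G/K$ with $d=\dim_\R\F>1$ and $\ell\ge2$. Here $G$ is $\mathrm{SU}(\ell,1)$, $\mathrm{Sp}(\ell,1)$, or $F_4^{-20}$, and $K$ is the stabilizer of a point $o$. We have $a=1$ and $\dive V_\xi=h=m+d-2$. Let $\lambda=\lambda_k(X)$ and $L=\Delta-\lambda\ge0$.

The bundle $\Lambda^kX\otimes\C$ is a sum of parallel homogeneous bundles $E_\tau$, where $\tau$ is an irreducible representation of $K$ and $L^2(X,E_\tau)=\operatorname{Hom}_K(\tau,L^2(G))$. For $L$ on $E_\tau$, let $n_\tau$ be the measure on $[0,\infty)$ such that the kernel of $\phi(L)$ satisfies $\tr\phi(L)(x,x)=\int\phi\,dn_\tau$. We call $\tau$ \emph{subcritical} if
\[
 \int_{[0,1]}t^{-1}\,dn_\tau(t)<\infty,
\]
and \emph{critical} otherwise. We show that $\lambda$ is admissible in the first case and that there is nothing to count in the second.

\subsection{Subcritical bundles}
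The first step below is a version, at the threshold, of the radial analysis of the resolvent in \cite{CP}.

\begin{prop}\label{subcrit}
If $\tau$ is subcritical, then $\lambda$ is admissible for $E_\tau$.
\end{prop}

\begin{proof}
Choose an even Schwartz function $f\ge0$ with $f(0)=1$ whose Fourier transform is supported in $[-1,1]$. For $z>0$, let $\Phi_z(x,y)$ be the kernel of $f(\sqrt L)(L+z)^{-1}$. For $\phi\ge0$, the kernel of $\phi(L)$ is pointwise bounded by $\int\phi\,dn_\tau$. By subcriticality, $L^j\Phi_z$ therefore converges uniformly as $z\to0$, for every $j\ge0$. By elliptic regularity on $X\times X$, $\Phi_z$ converges locally smoothly to a $G$-invariant kernel $\Phi_0=\Phi$. Finite propagation speed gives $(L+z)\Phi_z=0$, in either variable, where $d(x,y)>1$.

\emph{Radial behavior.} In this proof, $r$ denotes the distance between the two arguments of a kernel. Trivialize $E_\tau$ by parallel translation along a unit speed geodesic $\gamma(r)=\exp(rH)o$. An invariant kernel $\Psi$ is determined by $\Psi(r)=\Psi(\gamma(r),o)$, which takes values in the endomorphisms of the fiber commuting with the pointwise stabilizer of $\gamma$. Let $(X_i)$ be an orthonormal basis of $H^\perp$ with $(\operatorname{ad}H)^2X_i=\alpha_i^2X_i$, $\alpha_i\in\{1,2\}$, and let $Y_i=[H,X_i]/\alpha_i\in\mathfrak k$ act on the fiber. Since
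\[
 \operatorname{Ad}(\exp(-rH))Y_i=\cosh(\alpha_ir)Y_i-\sinh(\alpha_ir)X_i,
\]
the covariant derivative of $\Psi(\cdot,o)$ at $\gamma(r)$ in the direction $X_i$ is
\[
 \Psi(r)Y_i/\sinh(\alpha_ir)-\coth(\alpha_ir)Y_i\Psi(r).
\]
Let $J=\sinh^{m-1}r\cosh^{d-1}r$ be the volume density and $A=J^{1/2}\Psi$. If $A$ has compact support in $(0,\infty)$, then the sum of $Q$ over the columns of $\Psi(\cdot,o)$ is therefore a constant multiple of
\[
 \int_0^\infty\big(|A'|^2+\la W(r)A,A\ra\big)\,dr,
\]
where $W(r)=W_\infty+O(e^{-r})$ is self-adjoint. Thus $L$ acts by $-A''+WA$. Since $Q\ge0$, testing with slowly varying $A$ supported far out gives $W_\infty\ge0$.

For $A_z=J^{1/2}\Phi_z$, we have $A_z''=(W+z)A_z$ on $(1,\infty)$. Hence $w=|A_z|^2$ satisfies $w''\ge-c_1e^{-r}w$, with $c_1$ independent of $z$. Fix $r_0>1$ with $c_1e^{-r_0}\le1/2$. If $w_*$ is the maximum of $w$ on $[r_0,r_1]$, then $w+c_1w_*e^{-r}$ is convex there, so that
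\[
 w_*\le2\max\{w(r_0),w(r_1)\}.
\]
For $z>0$, the function $w$ is integrable, and we conclude that $w\le2w(r_0)$ on $[r_0,\infty)$. Letting $z\to0$, we see that $A_0$ is bounded, and hence that $A_0''=W_\infty A_0+O(e^{-r})$.

Diagonalize $W_\infty$. By boundedness, a component of $A_0$ belonging to a positive eigenvalue decays exponentially together with its derivative, and a component belonging to the eigenvalue $0$ has derivative $O(e^{-r})$. Since $J'/J=h+O(e^{-2r})$, there is an $\ve\in(0,1/2]$ such that
\begin{equation}\label{green}
 |\Phi(r)|\le ce^{-hr/2},\qquad|\Phi'(r)+\tfrac h2\Phi(r)|\le ce^{-(h/2+\ve)r}.
\end{equation}

\emph{Applying $P=P_\xi$ in both variables.} Let $r=d(x,y)\ge5$, and let $\theta_x,\theta_y$ be as in \eqref{angles}. The interior gradient estimate for solutions of $L\sigma=0$ gives $|\nabla_x\Phi|\le ce^{-hr/2}$. The vector $V_\xi(x)$ differs by at most $\theta_x$ from the unit vector pointing away from $y$. Hence, by \eqref{green},
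\[
 |P_x\Phi(x,y)|\le ce^{-hr/2}(e^{-\ve r}+\theta_x).
\]
As a function of $y$, $P_x\Phi$ is still annihilated by $L$, and $\theta_x$ changes by $O(e^{-r})$ when $y$ moves in a unit ball. A second application of the gradient estimate yields the same bound for $P_xP_y\Phi$. By symmetry, it also holds with $\theta_y$ in place of $\theta_x$. Now $\min\{\theta_x,\theta_y\}\le2e^{-r/2}$ by \eqref{angles}, and therefore
\[
 |P_xP_y\Phi(x,y)|\le ce^{-(h/2+\ve)r}.
\]
By smoothness and invariance of $\Phi$, this holds for $r\le5$ as well.

The mean of $e^{-h\beta/2}$ over the sphere of radius $r$ about $x$ is $e^{-h\beta(x)/2}$ times Harish-Chandra's basic spherical function, which is at most $c(1+r)e^{-hr/2}$ \cite[Chapter VII]{Kn}. Schur's test with the function $e^{-h\beta/2}$ now shows that $P_xP_y\Phi$ is the kernel of a bounded operator on $L^2$.

\emph{Conclusion.} Let $\phi\in C^\infty_c(X,E_\tau)$. Integrating by parts, we get
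\[
 \lim_{z\to0}\la f(\sqrt L)(L+z)^{-1}P\phi,P\phi\ra_{L^2}\le c\|\phi\|^2.
\]
Furthermore, $|1-f(\sqrt t)|/(t+z)\le c/(1+t)$, and $(1+L)^{-1/2}P$ is bounded because $P\colon H^1\to L^2$ is. Hence
\[
 \limsup_{z\to0}\la(L+z)^{-1}P\phi,P\phi\ra_{L^2}\le c\|\phi\|^2.
\]
For $\sigma\in C^\infty_c(X,E_\tau)$, the Cauchy-Schwarz inequality gives
\[
 |\la P\sigma,\phi\ra_{L^2}|^2\le(Q(\sigma)+z\|\sigma\|^2)\,\la(L+z)^{-1}P\phi,P\phi\ra_{L^2}.
\]
With $\phi=P\sigma$ and $z\to0$, we obtain $\|P\sigma\|^2\le cQ(\sigma)$.
\end{proof}

\subsection{Critical bundles}
The groups $G$ and $K$ have equal rank. For a positive root system of a compact Cartan subgroup, let $\rho$, $\rho_c$, and $\rho_n$ be the half sums of all, the compact, and the non-compact positive roots. By Kuga's lemma, $\Delta=-\Omega$, where $\Omega$ is the Casimir operator. On an irreducible representation $\pi$ with real infinitesimal character $\zeta_\pi$, the operator $-\Omega$ acts by $\lambda_\pi=|\rho|^2-|\zeta_\pi|^2$. We use the following classical results.

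\begin{itemize}
\item[(R1)] \emph{Plancherel theorem} \cite[Chapter XIII]{Kn}. Let $\pi_{\eta,t}$, $t\in\R$, denote the unitary principal series. Then $\int\phi\,dn_\tau$ is a finite positive combination of terms
\[
 \phi(\lambda_\pi-\lambda)\quad\text{and}\quad\int_0^\infty\phi(\lambda_{\pi_{\eta,0}}-\lambda+t^2)\,p_\eta(t)\,dt,
\]
where the discrete series representations $\pi$ and the $\pi_{\eta,0}$ contain $\tau$. The densities $p_\eta$ are smooth, even, and of polynomial growth. For any irreducible tempered representation containing $\tau$, the eigenvalue of $-\Omega$ lies in the spectrum of $\Delta$ on $E_\tau$.

\item[(R2)] \emph{Reducibility} \cite{KS,KW}; see also \cite[Chapters XII and XIV]{Kn}. If $p_\eta(0)\ne0$, then $\pi_{\eta,0}$ is the sum of two non-degenerate limits of discrete series. If $\pi$ is such a limit or belongs to the discrete series, then, for a suitable positive system, $\zeta_\pi-\rho_c$ is dominant integral for $\mathfrak k$, and the lowest $K$-type of $\pi$ has highest weight $\zeta_\pi-\rho_c+\rho_n$.

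\item[(R3)] \emph{Lowest $K$-types} \cite[Chapters 5 and 6]{V1}, \cite{V2}. There is a bijection $\tau\mapsto\pi(\tau)$ from $K$-types to irreducible tempered representations with real infinitesimal character such that $\tau$ is the lowest $K$-type of $\pi(\tau)$. The number $|\zeta_{\pi(\tau)}|$ is Vogan's lambda norm of $\tau$, and all other $K$-types of $\pi(\tau)$ have strictly larger lambda norm.

\item[(R4)] \emph{Dirac inequality} \cite{Pa}. If the $\mathfrak k$-type with highest weight $\zeta-\rho_c$ occurs in the tensor product of $\tau$ with the spin module, then $-\Omega\ge|\rho|^2-|\zeta|^2$ on the smooth vectors of type $\tau$ in any unitary representation of $G$.
\end{itemize}

The next argument is related to the description of the tempered representations with non-zero Dirac cohomology by Ding and Dong \cite{DD}.

\begin{prop}\label{crit}
If $\tau$ is critical, then $Q\ge0$ on $C^\infty_c(\Gamma'\backslash X,E_\tau\otimes F)$, for any discrete subgroup $\Gamma'\subseteq G$ and any flat Riemannian bundle $F$ over $\Gamma'\backslash X$.
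\end{prop}

\begin{proof}
If $p_\eta(0)=0$, then $p_\eta(t)=O(t^2)$, and the corresponding term in (R1) contributes a finite amount to $\int_{[0,1]}t^{-1}dn_\tau$. So does every term with $\lambda_\pi>\lambda$ or $\lambda_{\pi_{\eta,0}}>\lambda$. By (R1) and (R2), $\tau$ therefore occurs in a representation $\pi$ with $\lambda_\pi=\lambda$ which belongs to the discrete series or is a non-degenerate limit.

If $\tau$ were not the lowest $K$-type of $\pi$, then (R3) would give $\lambda_{\pi(\tau)}<\lambda$. By (R1), this contradicts $L\ge0$. Thus $\tau$ has highest weight $(\zeta_\pi-\rho_c)+\rho_n$. The spin module is self-dual and contains the $\mathfrak k$-type with highest weight $\rho_n$. Hence (R4) applies with $\zeta=\zeta_\pi$ and gives $-\Omega\ge\lambda$ on vectors of type $\tau$. For the unitary representation of $G$ induced from the holonomy of $F$, this is the assertion.
\end{proof}

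\section{Two inequalities on $X$}\label{secineq}

We return to general $X$ and assume that $\lambda$ is admissible for $E$. Fix $\xi\in\Lambda_\Gamma$, write $V=V_\xi$ and $P=P_\xi$, and let $\sigma\in C^\infty_c(X,E)$ and $u=|\sigma|$. The Jacobian of $x\mapsto x_t$ is
\[
 j_t(x)=\exp\Big(-\int_0^t\dive V(x_s)\,ds\Big),
\]
so that $e^{-mbt}\le j_t\le1$ for $t\ge0$, and
\begin{equation}\label{transport}
 \frac{\nabla}{dt}\big(j_t(x)^{1/2}\sigma(x_t)\big)=-j_t(x)^{1/2}(P\sigma)(x_t).
\end{equation}

\subsection{An inequality of Hardy type}

\begin{lem}\label{hardy}
With $R_0=5+2/a$, we have
\[
 \int_Y\frac{|\sigma|^2}{(1+r)^2}\le8\kappa\,Q(\sigma)+8\int_{U_{R_0}(\tilde C_0)}|\sigma|^2 .
\]
\end{lem}

\begin{proof}
Let $Z\subseteq\R$ be closed and non-empty, $\delta=d(\cdot,Z)$, and $v$ be a compactly supported Lipschitz function on $\R$. Hardy's inequality for $\min\{1,\delta\}v$ on the components of $\R\setminus Z$ gives
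\begin{equation}\label{hardy1}
 \int_\R\frac{v^2}{(1+\delta)^2}\le8\int_\R(v')^2+8\int_{\{\delta\le1\}}v^2 .
\end{equation}
For $x$ on a fixed horosphere about $\xi$, take
\[
 v(t)=j_t(x)^{1/2}u(x_t),\qquad Z=\{t\mid d(x_t,\tilde C_0)\le3+2/a\}.
\]
If $x_t\in Y$, then $Z\ne\emptyset$ and $\delta(t)\le r(x_t)$, by Lemma \ref{geom}(2). Now integrate \eqref{hardy1} over those $x$ whose flow line meets $Y$, and use \eqref{transport} and \eqref{adm}.
\end{proof}

\subsection{An inequality of Harnack type}
Condition \eqref{adm} concerns only the direction $V$. Since the flow towards $\xi$ contracts horospheres, it nevertheless yields control in all directions.

For a function $f$ on $X$, let $Mf(x)=\|f\|_{L^2(B(x,1))}$. The operator $M$ is subadditive and monotone on non-negative functions. By Fubini's theorem, $\|Mf\|\le\omega\|f\|$, where $\omega^2$ is the volume of the unit ball in constant curvature $-b^2$. Call a function $f\ge0$, associated to $\sigma$, \emph{negligible} if $\|f\|^2\le cQ(\sigma)$. This property is preserved by finite sums, by $M$, and by composition with the flow for bounded times.

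\begin{lem}\label{harnack}
There is a negligible function $f$ such that $Mu+|\nabla\sigma|\le cu+f$.
\end{lem}

\begin{proof}
By Lemma \ref{regular}, there are constants $\varrho,c_0>0$ and a negligible $f_0$ such that $|\nabla\sigma|\le c_0Mu+f_0$ and
\begin{equation}\label{osc}
 |u(x)-u(y)|\le c_0\,d(x,y)Mu(y)+f_0(x)+f_0(y)\quad\text{if $d(x,y)\le\varrho$}.
\end{equation}
Hence it suffices to estimate $Mu$. Let $n\ge2$ be a large number, to be fixed in terms of $m,a,b,\lambda,h$. By \eqref{adm}, the function
\[
 f_1(x)=\int_0^{n+2}\big(|P\sigma|+|(\dive V-h)\sigma|\big)(x_s)\,ds
\]
is negligible. By \eqref{transport} and its analog for $\nabla_V+h/2$, we have, for $0\le t\le n+2$,
\begin{equation}\label{flow}
 |u(x)-j_t(x)^{1/2}u(x_t)|\le f_1(x),\qquad|u(x)-e^{-ht/2}u(x_t)|\le f_1(x).
\end{equation}
Let $S$ be the isometry of $L^2(X)$ given by $Sf(x)=j_n(x)^{1/2}f(x_n)$. We claim that
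\begin{equation}\label{claim}
 u(y)\le e^hu(x)+\theta\,SMu(y)+f_2(x)+f_2(y)\quad\text{if $d(x,y)\le1$},
\end{equation}
where $f_2$ is negligible and $\theta=c_1e^{-an}$, with $c_1$ independent of $n$.

Suppose first that $j_n(y)<e^{-hn}/4$. Then \eqref{flow} gives
\[
 u(y)\le\tfrac12e^{-hn/2}u(y_n)+f_1(y)\le\tfrac12u(y)+\tfrac32f_1(y),
\]
so that $u(y)\le3f_1(y)$.

Suppose now that $j_n(y)\ge e^{-hn}/4$. In the finite set $I=[n-2,n+2]\cap e^{-an}\Z$, choose $t$ within $e^{-an}$ of $n+\beta(x)-\beta(y)$. By \eqref{contract}, we have $d(x_t,y_n)\le c_2e^{-an}$ with $c_2$ independent of $n$, and this is at most $\varrho$ for large $n$. Hence, by \eqref{osc},
\[
 u(y_n)\le u(x_t)+c_0c_2e^{-an}Mu(y_n)+f_0(x_t)+f_0(y_n).
\]
Multiply by $e^{-hn/2}$, which is at most $\min\{1,\,e^he^{-ht/2},\,2j_n(y)^{1/2}\}$, and use \eqref{flow}. In both cases, we obtain \eqref{claim} with $c_1=2c_0c_2$ and
\[
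 f_2(x)=3e^hf_1(x)+f_0(x_n)+\sum_{t\in I}f_0(x_t).
\]

Taking the $L^2$-norm over $y\in B(x,1)$ in \eqref{claim} yields
\[
 Mu\le\tfrac12c_*u+\theta\,MSMu+f_3,
\]
where $c_*=2\omega e^h$ and $f_3$ is negligible. Fix $n$ so large that also $\theta c_*\le1/2$, and let $g=(Mu-c_*u)_+\in L^2(X)$. By \eqref{flow},
\[
 SMu\le c_*Su+Sg\le c_*u+c_*f_1+Sg.
\]
We insert this and absorb the term $\theta c_*Mu$ on the left. The result is $g\le2\theta\,MSg+f_4$ with $f_4$ negligible. Since $2\theta\omega\le1/2$, we conclude that $\|g\|\le2\|f_4\|$. Thus $g$ is negligible.
\end{proof}

\begin{cor}\label{onX}
For all $R\ge R_0$, with $c$ independent of $R$,
\[
 \int_Y\frac{|\sigma|^2}{(1+r)^2}+\int_{U_{R+1}(\tilde C_0)}|\nabla\sigma|^2
 \le c\Big(Q(\sigma)+\int_{U_R(\tilde C_0)}|\sigma|^2\Big).
\]
\end{cor}

\begin{proof}
Write $U_R=U_R(\tilde C_0)$. For $y\in U_{R+1/2}$, the set $B(y,1)\cap U_R$ contains a ball of radius $1/4$. By Fubini's theorem and Lemma \ref{harnack},
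\[
 \int_{U_{R+1/2}}u^2\le c\int_{U_R}(Mu)^2\le c\Big(Q(\sigma)+\int_{U_R}u^2\Big).
\]
Apply this for $R$ and $R+1/2$, integrate the square of $|\nabla\sigma|\le cu+f$ over $U_{R+1}$, and add Lemma \ref{hardy}.
\end{proof}

\section{Passing to the orbifold}\label{secorb}

By the Weitzenb\"ock formula, $Q(\sigma)-\|\nabla\sigma\|^2$ is given by a bounded potential. Hence Corollary \ref{onX} has the form $\int_Xq(\sigma)\ge0$ with
\[
 q(\sigma)=q_1|\nabla\sigma|^2+\la q_0\sigma,\sigma\ra,
\]
where the function $q_1$ and the symmetric endomorphism $q_0$ are bounded, measurable, and $\Gamma$-invariant. The next lemma is the usual F\o lner argument, as in \cite{Po}, for such expressions.

\begin{lem}\label{transfer}
Suppose that $\int_Xq(\sigma)\ge0$ for all $\sigma\in C^\infty_c(X,E)$, and let $W\subseteq X$ be amenable. Then $\int_Oq(\sigma)\ge0$ for all Lipschitz sections $\sigma$ of $E\otimes F$ with compact support in $\Gamma\backslash W$.
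\end{lem}

\begin{proof}
Since $F$ is trivial over $X$, the hypothesis extends to compactly supported Lipschitz sections of $E\otimes F$ over $X$. We may assume that $\sigma$ is supported in the image of one component $W'$ of $W$, with stabilizer $\Gamma'$. Let $\tilde\sigma$ be the lift of $\sigma$ to $W'$, extended by zero. Choose $\eta\ge0$ in $C^\infty_c(W')$ with $\sum_{g\in\Gamma'}\eta\circ g^{-1}=1$ near $\supp\tilde\sigma$. Let $\Sigma$ be the finite set of $g\in\Gamma'$ such that $g\supp\eta$ meets $\supp\eta$.

For a finite set $A\subseteq\Gamma'$, let $\eta_A=\sum_{g\in A}\eta\circ g^{-1}$ and $\partial A=\{g\in A\mid g\Sigma\not\subseteq A\}$. The function $q(\eta_A\tilde\sigma)-\eta_Aq(\tilde\sigma)$ is bounded independently of $A$ and vanishes outside of $\partial A\cdot\supp\eta$. Therefore
\[
 0\le\int_Xq(\eta_A\tilde\sigma)=|A|\int_Oq(\sigma)+O(|\partial A|).
\]
Since $\Gamma'$ is amenable, $|\partial A|/|A|$ can be made arbitrarily small.
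\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
We view $r$, $Y$, and the functions $\chi_i$ from Lemma \ref{partition} as defined on $O$, and write $U_R=U_R(C_0)$ and $e=\sum|\nabla\chi_i|^2$. Since $\sum\chi_i^2=1$, we have
\[
 \sum|\nabla(\chi_i\sigma)|^2=|\nabla\sigma|^2+e|\sigma|^2,\qquad\sum Q(\chi_i\sigma)=Q(\sigma)+\int_Oe|\sigma|^2.
\]
By Lemma \ref{transfer}, Corollary \ref{onX} applies to each $\chi_i\sigma$. Summation gives
\[
 Q(\sigma)\ge\frac1{c_1}\int_{U_{R+1}}|\nabla\sigma|^2-\int_{U_R}|\sigma|^2
 +\int_Y\Big(\frac1{c_1(1+r)^2}-c_2\exp(-2ar)\Big)|\sigma|^2,
\]
where $c_1$ and $c_2$ do not depend on $R\ge R_0$. Fix $R$ such that the last bracket is non-negative for $r\ge R-3$. The points of $Y$ with $r<R-3$ lie in $U_R$, and there the bracket is at least $-c_2$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
To each component $W'$ of each $W_i$, we assign, $\Gamma$-equivariantly, a finite non-empty subset of $\Lambda_\Gamma$ invariant under the stabilizer of $W'$. For $i=0$, we take the value of $\Xi$ on $W'$. For $i>0$, we take the limit set of the stabilizer or, if the stabilizer is finite, one of its orbits in $\Lambda_\Gamma$. On $\pr^{-1}(W')$, let $V_i$ be the mean of the $V_\xi$ over this set. Then $V=\sum\chi_i^2V_i$ is $\Gamma$-invariant and locally Lipschitz.

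Fix a point $x$ at which all $\chi_i$ are differentiable. If $d(\pr x,\tilde C_1)>3$, then $V$ is equal to a single $V_\xi$ near $x$, and all assertions hold without error. Otherwise $d(x,\tilde C_1)\le r+3$, and it suffices to bound the errors by $ce^{-2ar}$.

At $x$, we have a convex combination $V=\sum t_\xi V_\xi$ with $|V_\xi-V|\le4e^{-ar}$, by Lemma \ref{geom}(3). Hence, for unit vectors $v$,
\[
 1=|V|^2+O(e^{-2ar}),\qquad\sum t_\xi\la V_\xi,v\ra^2=\la V,v\ra^2+O(e^{-2ar}).
\]
Since $\sum d(\chi_i^2)=0$, Lemma \ref{partition} gives
\[
 \nabla V=\sum t_\xi\nabla V_\xi+\sum d(\chi_i^2)\otimes(V_i-V)=\sum t_\xi\nabla V_\xi+O(e^{-2ar}).
\]
The bounds on the $\nabla V_\xi$ now yield the first assertions. If $X=H^\ell_\F$, then $\nabla V_\xi=A(V_\xi)$, where $A(v)=|R_X(\cdot,v)v|^{1/2}$ is smooth in $v\ne0$. For large $r$, Taylor's formula at $V$ gives $\sum t_\xi A(V_\xi)=A(V)+O(e^{-2ar})$. For bounded $r$, the last assertion is trivial.
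\end{proof}

\section{Counting eigenvalues}\label{seccount}

\begin{prop}\label{count}
In the situation of Theorem \ref{thmD}, let $O$ be geometrically finite. Then the spectral projection of $\Delta$ on $E\otimes F$ for $[0,\lambda]$ has rank at most $c\,\rk F\,\nu(O)$.
\end{prop}

\begin{proof}
Let $\delta>0$ be small. For $z\in X$, trivialize $E\otimes F$ over $B(z,3\delta)$ by radial parallel translation. By the curvature bounds, the connection form is $O(\delta)$, and normal coordinates are $2$-bi-Lipschitz. Suppose that the lift of a section $\sigma$ over $O$ has mean zero in this trivialization. Then the Euclidean Poincar\'e inequality gives
\begin{equation}\label{poincare}
 \int_{B(z,3\delta)}|\sigma|^2\le c\delta^2\int_{B(z,3\delta)}|\nabla\sigma|^2.
\end{equation}
Let $n(t)$ be the number of $g\in\Gamma$ with $d(z,gz)<t$. A point of $X$ is moved into $B(z,3\delta)$ by at most $n(6\delta)$ elements of $\Gamma$, and by at least $n(2\delta)$ elements if it lies in $B(z,\delta)$. Covering $B(z,6\delta)$ by a bounded number of balls of radius $\delta$ shows that $n(6\delta)\le c\,n(2\delta)$. Thus \eqref{poincare} implies, for the image $\bar z$ of $z$ in $O$,
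\begin{equation}\label{poincare2}
 \int_{B(\bar z,\delta)}|\sigma|^2\le c\delta^2\int_{B(\bar z,3\delta)}|\nabla\sigma|^2.
\end{equation}

Let $Z$ be a maximal $\delta$-separated subset of $U_R=U_R(C_0)$, and impose the mean zero condition at one lift of each of its points. The balls of radius $3\delta$ about the points of $Z$ lie in $U_{R+1}$, and their multiplicity is bounded independently of $\delta$. Summing \eqref{poincare2}, we get
\[
 \int_{U_R}|\sigma|^2\le c\delta^2\int_{U_{R+1}}|\nabla\sigma|^2.
\]
Theorem \ref{thmD} extends by density to the form domain of $\Delta$. We can therefore fix $\delta$, depending only on $m,a,b,\lambda,h,\kappa$, such that our conditions imply
\begin{equation}\label{positive}
 Q(\sigma)\ge\int_{U_R}|\sigma|^2 .
\end{equation}
Since $U_R$ is covered by $\nu(O)$ balls of radius $R+1$, the number $|Z|\rk E\rk F$ of conditions is at most $c\,\rk F\,\nu(O)$.

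Suppose that $\sigma$ lies in the image of the spectral projection and satisfies the conditions. Then $Q(\sigma)\le0$, with equality only if $\Delta\sigma=\lambda\sigma$. By \eqref{positive}, equality holds and $\sigma$ vanishes on the non-empty open set $U_R$. Unique continuation \cite{Ar} gives $\sigma=0$. Hence the rank is at most the number of conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Combine Propositions \ref{pinched} and \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $\F=\R$, we have $\lambda_k(X)=\lambda_{m-k}(X)=(m-1-2k)^2/4$ if $k<(m-1)/2$, and $\lambda_k(X)=0$ in the remaining degrees \cite{Do}. Thus this case follows from Theorem \ref{thmA} with $a=b=1$.

For $\F\ne\R$, write $\Lambda^kX\otimes\C=E'\oplus E''$, where $E'$ is the sum of the subcritical and $E''$ the sum of the critical $E_\tau$. Isometries of $X$ commute with $\Delta$ and hence preserve this decomposition. By Propositions \ref{subcrit} and \ref{count}, the contribution of $E'\otimes F$ is at most $c\,\rk F\,\nu(O)$. A subgroup of finite index of $\Gamma$ is the image of a discrete subgroup of $G$. Lifting sections to the corresponding finite cover and applying Proposition \ref{crit}, we see that $\Delta\ge\lambda_k(X)$ on $E''\otimes F$.
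\end{proof}

\begin{rem}\label{linear}
Linear growth in $\nu(O)$ does occur. Let $\lambda$ be the threshold in Theorem \ref{thmA} or \ref{thmB}. Suppose that $\Gamma$ maps onto $\Z$ and that $Q(\sigma)<0$ for some compactly supported $\sigma$ on $O$. By continuity, there is still an eigenvalue below $\lambda$ after twisting $F$ by any unitary character of $\Z$ close to the trivial one. The spectrum of the $n$-fold cyclic cover $O_n$ is the union, with multiplicities, of the spectra of the twists by the $n$-th roots of unity. Hence the number of its eigenvalues below $\lambda$ is at least a fixed positive multiple of $n$, whereas $\nu(O_n)\le n\,\nu(O)$.
\end{rem}

\appendix

\section{Regularity up to negligible functions}\label{appreg}

We use the notation of Section \ref{secineq}, but assume only that $Q\ge0$ on $C^\infty_c(X,E)$.

\begin{lem}\label{regular}
There are $\varrho,c_0>0$, depending only on $m,b,\lambda$, with the following property. For any $\sigma\in C^\infty_c(X,E)$, there is a negligible function $f_0$ such that $|\nabla\sigma|\le c_0Mu+f_0$ and \eqref{osc} holds.
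\end{lem}

\begin{proof}
Choose $\varrho\le1/5$ so small that the following two statements hold on every ball $B=B(z,4\varrho)$. First,
\begin{equation}\label{coercive}
 \|\eta\|^2+\|\nabla\eta\|^2\le2Q(\eta)\quad\text{for $\eta\in H^1_0(B,E)$}.
\end{equation}
This follows from the Weitzenb\"ock formula, Kato's inequality, and the growth of the first Dirichlet eigenvalue of small balls. Second,
\begin{equation}\label{gradient}
 \sup_{B(z,2\varrho)}|\nabla\phi|\le c\|\phi\|_{L^2(B)}\quad\text{if $\Delta\phi=\lambda\phi$ on $B$}.
\end{equation}
Indeed, by \cite{JK} there are harmonic coordinates on $B$ in which the metric is uniformly controlled in $C^{1,\alpha}$. In these coordinates, the Weitzenb\"ock formula presents the equation as a system in divergence form with scalar principal part. The coefficients under the divergence are uniformly $C^{0,\alpha}$, and the others are uniformly bounded. Thus \eqref{gradient} is the interior Schauder estimate.

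Let $\{z_i\}$ be a maximal $\varrho$-separated subset of $X$ and $B_i=B(z_i,4\varrho)$. By \eqref{coercive}, there is a unique $\eta_i\in H^1_0(B_i,E)$ such that $\phi_i=\sigma-\eta_i$ is $Q$-orthogonal to $H^1_0(B_i,E)$. Then $\Delta\phi_i=\lambda\phi_i$ on $B_i$, and only finitely many $\eta_i$ are non-zero. For any subfamily of pairwise disjoint balls,
\[
 0\le Q\Big(\sigma-\sum\eta_i\Big)=Q(\sigma)-\sum Q(\eta_i).
\]
The family of all $B_i$ splits into a bounded number of such subfamilies. By \eqref{coercive}, the function $f=\sum(|\eta_i|+|\nabla\eta_i|)$ is therefore negligible.

Given $x,y$ with $d(x,y)\le\varrho$, choose $i$ with $d(y,z_i)<\varrho$. Then $x$ and $y$ lie in the convex ball $B(z_i,2\varrho)$, and $B_i\subseteq B(y,1)$. By \eqref{gradient}, we have
\[
 |\nabla\phi_i|\le c_0(Mu(y)+Mf(y))\quad\text{on $B(z_i,2\varrho)$}.
\]
Since $\sigma=\phi_i+\eta_i$, both assertions follow with $f_0=f+c_0Mf$.
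\end{proof}

\end{document}
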